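# A closed formula for the equivariant slice tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite group $G$ and every $G$-spectrum $X$, we express the regular slice tower in terms of one family of finite simplicial complexes, which are joins of finite $G$-sets. This gives formulas for the slices, for every page and differential of the integer-graded slice spectral sequence, and for the slice filtration on homotopy groups. For every integer $n$ and every Mackey functor $\underline M$, the slice tower of $\Sigma^n\mathbf H\underline M$ is given by an explicit filtered chain complex. The cases $n=\pm1$ are Ullman's theorems. We also determine exactly the degrees in which $S^V\wedge\mathbf H\underline M$ can have a nonzero slice.

## 1. Introduction

Throughout, $G$ is finite and "slice" means regular slice. We write $P_kX\to X\to P^{k-1}X$ for the slice truncation sequence and $P_a^bX$ for the cofibre of $P_{b+1}X\to P_aX$. Eilenberg–Mac Lane spectra are written $\mathbf H\underline M$.

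### Previous results

Ullman [U1, Theorem 5.3] proved Hill's conjecture [Hi] that
$$P_k(\Sigma\mathbf H\underline M)\simeq\Sigma\mathbf H(F^k\underline M).$$
Here $F^k\underline M$ consists of the elements that restrict to zero on all subgroups of order less than $k$. He also proved the dual formula for $\Sigma^{-1}\mathbf H\underline M$ [U1, Theorem 6.4]. The strongest later results known to me are of three kinds.

* **Particular groups.** Towers of other suspensions have been computed, mainly with constant coefficients. The groups treated include cyclic $p$-groups [Y, HHR2], the Klein four-group [GY, S, GK1] and $Q_8$ [GS].
* **Arbitrary $G$ and $\underline M$.** Ghosh and Kumar located the lowest and highest nonzero slices of $S^V\wedge\mathbf H\underline M$ [GK1, Theorem A]. They also characterized $2$-slices [GK2].
* **Arbitrary spectra.** Regions of the slice spectral sequence have been identified with regions of other spectral sequences [U2, MSZ]. Hill and Yarnall [HY] characterized slice connectivity and found all slices for $G=C_p$. Wilson [W] described the category of $k$-slices for all $G$ and $k$ by modules over a Green functor, and identified the module corresponding to $P^k_kX$. His description treats one slice at a time.

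We describe the whole tower, with no restriction on the group or the spectrum.

### New results

For $k\ge1$, let $T_{0,k}$ be a point, and put
$$T_{i,k}=\coprod_{H\le G,\ i|H|<k}G/H\quad(i\ge1),\qquad J_{j,k}=T_{j,k}*T_{j+1,k}*\cdots*T_{k-1,k}\quad(j\ge0).$$
The join $J_{j,k}$ is a finite simplicial $G$-complex. It is empty for $j\ge k$, and $J_{j+1,k}\subseteq J_{j,k}\subseteq J_{j,k+1}$. The cone $J_{0,k}$ and the infinite join $J_{j,\infty}=\bigcup_kJ_{j,k}$ are $G$-contractible.

Let $Y_{j,k}$ be the cofibre of $(J_{j,k})_+\to S^0$. For a pair of $G$-complexes, write $\underline X^{-j}(K,L)=\underline\pi_jF(K/L,X)$, where $K/\emptyset=K_+$. Set $P_\infty X=0$ and $P_a^\infty X=P_aX$.

We index the slice spectral sequence by stem and slice degree:
$$E_2^{j,k}=\underline\pi_jP^k_kX,\qquad d_r\colon E_r^{j,k}\to E_r^{j-1,k+r-1}.$$

**Theorem A.** *Let $X$ be any $G$-spectrum and let $j,k\ge1$.*

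1. *The slice filtration on homotopy is given by*
$$\operatorname{im}\big(\underline\pi_jP_kX\to\underline\pi_jX\big)=\ker\big(\underline\pi_jX\to\underline X^{-j}(J_{j,k})\big).$$
2. *For $1\le a<b\le\infty$ there is an isomorphism, natural in $X$, $a$ and $b$,*
$$\underline\pi_jP_a^{b-1}X\cong\operatorname{im}\Big(\underline X^{-j}(J_{j-1,b},J_{j,a})\to\underline X^{-j}(J_{j,b},J_{j+1,a})\Big).$$
3. *For $m\ge0$ and $a=\max(1,k-m)$,*
$$E_{m+2}^{j,k}\cong\operatorname{im}\Big(\underline X^{-j}(J_{j-1,k+m+1},J_{j,k})\to\underline X^{-j}(J_{j,k+1},J_{j+1,a})\Big).$$
*For $j\ge2$, the differential $d_{m+2}$ is induced, up to sign, by the coboundary of the triple $(J_{j-2,k+2m+2},\,J_{j-1,k+m+1},\,J_{j,k})$.*

The next theorem identifies the spectra themselves. It uses the Beilinson connective cover $\tau^B_{\ge0}$ of a filtered spectrum, and the spectrum $\mathbf HC$ of a bounded chain complex $C$ of Mackey functors. Both are recalled in §4. Let $D_k$ be the disjoint union of the orbits $G/H$ for which $|H|$ divides $k$.

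**Theorem B.** *Let $X$ be any $G$-spectrum and let $k\ge1$.*

1. *Naturally in $X$ and $k$, we have $P_kX\simeq\big|\tau^B_{\ge0}F(Y_{\bullet,k},X)\big|$.*
2. *We have $P^k_kX\simeq\mathbf HC$, where $C$ is concentrated in degrees $1\le j\le k$ and*
$$C_j=\operatorname{im}\Big(\underline X^{-j}(J_{j-1,k},J_{j,k})\to\underline X^{-j}(D_k\times J_{j-1,k},\,D_k\times J_{j,k})\Big).$$
*The differential is the coboundary of the triple $(J_{j-2,k},J_{j-1,k},J_{j,k})$.*

For Eilenberg–Mac Lane spectra, the entire tower is algebraic. Fix $n\ge1$ and put $J=J_{0,\,n|G|+1}$. For $1\le k\le n|G|+1$, let $L_{j,k}=J_{j,k}$ if $j\ge1$, and let $L_{j,k}=J$ if $j\le0$.

For a subcomplex $L\subseteq J$, the simplicial cochains are $C^q(J,L)=\underline M(S_q\times-)$, where $S_q$ is the finite $G$-set of $q$-simplices not in $L$. The coboundary $\delta$ is the alternating sum of restriction maps.

**Theorem C.** *For every Mackey functor $\underline M$, define chain complexes $A(1)\supseteq A(2)\supseteq\cdots\supseteq A(n|G|+1)$ by*
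$$A(k)_j=\big\{c\in C^{n-j}(J,L_{j,k}):\ \delta c\in C^{n-j+1}(J,L_{j-1,k})\big\}.$$
*Then $P_k(\Sigma^n\mathbf H\underline M)\simeq\mathbf HA(k)$, and the inclusions induce the maps of the tower. The $k$-slice is $\mathbf H\big(A(k)/A(k+1)\big)$ for $1\le k\le n|G|$, and all other slices vanish.*

For $n=1$, the complex $A(k)$ consists of the $0$-cocycles on $J$ that vanish on $J_{1,k}$. This is exactly $F^k\underline M$ in degree $1$, so we recover Ullman's theorem. Section 5 gives the duals of Theorems A–C, which cover negative degrees.

Write $H^{(\infty)}$ for the last term of the derived series of $H$.

**Theorem D.** *Let $V\in RO(G)$ and $k\in\mathbb Z$. There is a Mackey functor $\underline M$ with $P^k_k(S^V\wedge\mathbf H\underline M)\not\simeq0$ if and only if some subgroup $H$ has order dividing $k$ and satisfies*
$$\min_{H^{(\infty)}\le K\le H}|K|\dim V^K\ \le\ k\ \le\max_{H^{(\infty)}\le K\le H}|K|\dim V^K.$$
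*In particular, for $n\ge1$, the slice degrees that occur among the spectra $\Sigma^n\mathbf H\underline M$ are exactly the numbers $j|H|$ with $j\le n\le j\,[H:H^{(\infty)}]$.*

For example, $\Sigma^2\mathbf H\underline M$ never has a nonzero $60$-slice when $G=A_5$. It can have one for every solvable group of order $60$.

Section 7 gives two applications of Theorem A. The first is a vanishing line for spectra that are nilpotent with respect to a family. The second is a numerical formula for $\pi_*^GP_k\Sigma^n\mathbf H\underline{\mathbb F}_p$ when $G=C_p\times C_p$ and $p$ is odd.

### Sources of the ideas

The pure spectra of §2 are Wilson's slice spheres [W], in regular indexing. He constructs them by coning off maps $G/H_+\wedge X\to X$, and the use of $D_k$ to isolate a slice is also his. Writing a truncation as an image follows Bondarko's virtual $t$-truncations [Bo]. The complexes $A(k)$ are instances of Deligne's décalage (see [A]), and have the shape of Goresky–MacPherson's allowable chains. The new ingredient is the bifiltration $J_{j,k}$, which resolves the sphere by slice spheres for all $k$ compatibly.

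## 2. Connectivity estimates

"Connective" and "truncated" refer to the Postnikov $t$-structure. The symbols $X\ge k$ and $X\le k$ refer to the slice filtration. Put $\nu_k(H)=\lceil k/|H|\rceil$. We use the following known facts.

* **(F1)** $X\ge k$ if and only if $\Phi^HX$ is $\nu_k(H)$-connective for all $H\le G$ [HY, Theorem A].
* **(F2)** For $k=0,1$, we have $X\ge k$ if and only if $X$ is $k$-connective [U1, §3]. Hence $P^0_0X=\mathbf H\underline\pi_0X$, and ordinary connectivity is detected by geometric fixed points.
* **(F3)** Slices commute with restriction to subgroups, and $P^{k+|G|}_{k+|G|}\Sigma^{\rho_G}\simeq\Sigma^{\rho_G}P^k_k$ [HHR1, §4; U1, §3].

Call a finite $G$-spectrum $W$ **$k$-pure** if every $\Phi^HW$ is a finite, possibly empty, wedge of spheres of dimension $\nu_k(H)$. Such a $W$ satisfies $W\ge k$.

**Lemma 2.1.** *Let $W$ be a finite $G$-spectrum.*

(a) *If $W\ge k$ and $X\le k-1$, then $F(W,X)$ is $(-1)$-truncated.*

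(b) *If $W$ is $k$-pure and $X\ge k$, then $F(W,X)$ is connective.*

*Proof.* For (a), note that $G/H_+\wedge\Sigma^iW\ge k$ for all $i\ge0$. For (b), dualizability of $W$ gives $\Phi^HF(W,X)\simeq F(\Phi^HW,\Phi^HX)$. This is connective by (F1). ∎

For a finite $G$-set $T$, let $\widetilde T$ be the cofibre of $T_+\to S^0$. For $j\ge1$, put
$$W_{j,k}=\Sigma^j(J_{j-1,k}/J_{j,k}).$$

**Lemma 2.2.** *The spectrum $\Phi^H\Sigma^jY_{j,k}$ is a finite wedge of spheres of dimension $\max(j,\nu_k(H))$. In particular, $\Sigma^jY_{j,k}\ge k$. Moreover, $W_{j,k}$ is $k$-pure.*

*Proof.* Unreduced suspension takes joins to smash products, so $Y_{j,k}\simeq\bigwedge_{j\le i<k}\widetilde T_{i,k}$. The set $T_{i,k}^H$ is nonempty exactly when $i<\nu_k(H)$. In that case $\Phi^H\widetilde T_{i,k}$ is a wedge of circles, and otherwise it is $S^0$. This proves the first assertion.

Since $J_{j-1,k}=T_{j-1,k}*J_{j,k}$, we have
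$$W_{j,k}\simeq(T_{j-1,k})_+\wedge\Sigma^jY_{j,k}.$$
Its geometric $H$-fixed points vanish unless $j\le\nu_k(H)$. When $j\le\nu_k(H)$, they are a wedge of spheres of dimension $\nu_k(H)$. ∎

**Lemma 2.3.** *Let $i\ge0$ and $k\ge1$. Let $1\le a<b<\infty$, and put $Q_i=J_{i,b}/J_{i+1,a}$.*

(a) *If $X\ge k$, then $F((J_{i,k})_+,X)$ is $(i+1)$-connective.*

(b) *If $X\le k-1$, then $F(Y_{i,k},X)$ is $(i-1)$-truncated.*

(c) *If $X\ge b$, then $F(Q_i,X)$ is $(i+1)$-connective.*

(d) *If $X\le a-1$, then $F(Q_i,X)$ is $i$-truncated. This also holds for $b=\infty$.*

*Proof.* The space $(J_{i,k})_+$ has a finite filtration with quotients $\Sigma^{-l}W_{l,k}$ for $l\ge i+1$. So (a) follows from Lemma 2.1(b). Part (b) is Lemma 2.1(a) applied to $\Sigma^iY_{i,k}$.

Parts (c) and (d) follow from (a) and (b), respectively, using the cofibre sequences
$$(J_{i+1,a})_+\to(J_{i,b})_+\to Q_i,\qquad Q_i\to Y_{i+1,a}\to Y_{i,b}.$$
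For $b=\infty$, use $Y_{i,\infty}\simeq0$. ∎

We will use one elementary observation repeatedly.

> **(∗)** A map of arrows in an abelian category that is surjective on sources and injective on targets induces an isomorphism on images.

## 3. Proof of Theorem A

**Part (1).** By Lemma 2.3(a) and (b), both maps in
$$\underline\pi_jP_kX\longleftarrow\underline\pi_jF(Y_{j,k},P_kX)\longrightarrow\underline\pi_jF(Y_{j,k},X)$$
are surjective. The two outer terms therefore have the same image in $\underline\pi_jX$. The image of the right-hand term is the stated kernel.

**Part (2).** Let $Z=P_a^{b-1}X$ and $Q_i=J_{i,b}/J_{i+1,a}$. Consider the zigzag
$$F(Q_i,X)\leftarrow F(Q_i,P_aX)\to F(Q_i,Z)\to F((J_{i,b})_+,Z)\leftarrow Z.\tag{3.1}$$
It is natural in $i$, $a$, $b$ and $X$. The cofibres of its four maps are
$$F(Q_i,P^{a-1}X),\qquad\Sigma F(Q_i,P_bX),\qquad F((J_{i+1,a})_+,Z),\qquad\Sigma F(Y_{i,b},Z).$$
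By Lemma 2.3, the first and fourth are $i$-truncated, and the second and third are $(i+2)$-connective. (For $b=\infty$ the second and fourth are zero.) Thus $\underline\pi_{i+1}$ vanishes on all four.

It follows that every map in (3.1) is surjective on $\underline\pi_j$ when $i=j-1$, and injective on $\underline\pi_j$ when $i=j$. Apply (∗) four times to the restriction map from the zigzag for $i=j-1$ to the zigzag for $i=j$. This gives
$$\operatorname{im}\big(\underline\pi_jF(Q_{j-1},X)\to\underline\pi_jF(Q_j,X)\big)\cong\operatorname{im}\big(\mathrm{id}\colon\underline\pi_jZ\to\underline\pi_jZ\big),$$
which is (2).

**Part (3).** As for any tower,
$$E_{m+2}^{j,k}=\operatorname{im}\big(\underline\pi_jP_k^{k+m}X\to\underline\pi_jP^k_{k-m}X\big),\tag{3.2}$$
and $d_{m+2}$ is induced by the connecting map $\underline\pi_jP_k^{k+m}X\to\underline\pi_{j-1}P_{k+m+1}^{k+2m+1}X$. By (F2) and $j\ge1$, we may replace $k-m$ in (3.2) by $\max(1,k-m)$. The formula for the page then follows from (2) and its naturality.

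For the differential, let $j\ge2$ and $a<b<c$. We show that the connecting map
$$\partial\colon\underline\pi_jP_a^{b-1}X\to\underline\pi_{j-1}P_b^{c-1}X$$
is induced, up to sign, by the coboundary $\delta$ of the triple $(J_{j-2,c},J_{j-1,b},J_{j,a})$. By naturality, and the surjectivity established in (2), we may assume $c=\infty$ and $X\ge a$.

Put $K=J_{j-1,b}$ and $Z=P^{b-1}X$. Suppose $x\in\underline X^{-j}(K,J_{j,a})$ represents $z\in\underline\pi_jZ$. By (3.1), $x$ and $z$ have the same image in $\underline Z^{-j}(K)$. Hence $z$ and the image of $x$ in $\underline X^{-j}(K)$ lift to a common class in $\underline\pi_jR$, where
$$R=F(K_+,X)\times_{F(K_+,Z)}Z.$$
The fibre of $X\to R$ is $F(Y_{j-1,b},P_bX)$. The boundary of our class in $\underline\pi_{j-1}$ of this fibre maps to $\pm\delta x\in\underline\pi_{j-1}F(Y_{j-1,b},X)$ and to $\partial z\in\underline\pi_{j-1}P_bX$. By (3.1) for the interval $(b,\infty)$, this says that $\pm\delta x$ represents $\partial z$. ∎

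## 4. Proofs of Theorems B and C

A *finitely filtered $G$-spectrum* is a sequence $\cdots\to U_j\to U_{j+1}\to\cdots$ in the stable $\infty$-category of $G$-spectra that is zero for $j\ll0$ and constant for $j\gg0$. Write $|U|$ for its colimit and $\operatorname{gr}_jU=U_j/U_{j-1}$.

These objects carry the Beilinson $t$-structure [Be, Appendix; A, §3], which has the following properties.

* $U$ is connective if and only if each $\operatorname{gr}_jU$ is $j$-connective.
* $U$ is $0$-truncated if and only if each $\operatorname{gr}_jU$ is $j$-truncated.
* The functor $U\mapsto(\underline\pi_j\operatorname{gr}_jU)_j$, with the connecting maps as differentials, identifies the heart with the category of bounded chain complexes of Mackey functors.

If $U$ in the heart corresponds to $C$, we write $\mathbf HC=|U|$. Then $\underline\pi_*\mathbf HC=H_*C$, and $\mathbf H$ takes short exact sequences to cofibre sequences.

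### Proof of Theorem B

Define $U_j(X)=F(Y_{j,k},X)$ for $j\ge0$, and $U_j(X)=0$ for $j<0$. We have $Y_{0,k}\simeq0$, and $Y_{j,k}=S^0$ for $j\ge k$. So this is a finite filtration, with
$$|U(X)|=X,\qquad\operatorname{gr}_jU(X)=\Sigma^jF(W_{j,k},X)\quad(j\ge1).$$

**Part (1).** Consider the fibre sequence
$$U(P_kX)\to U(X)\to U(P^{k-1}X).$$
By Lemmas 2.1 and 2.2, its first term is Beilinson connective and its last term is Beilinson $(-1)$-truncated. Hence $\tau^B_{\ge0}U(X)\simeq U(P_kX)$. The sequence is natural in $X$ and $k$, and taking colimits proves (1).

**Part (2).** Put $Z=P^k_kX$, $W=W_{j,k}$ and $D=D_k$. If $|H|$ divides $k$, then $D^H\ne\emptyset$ and $\nu_{k+1}(H)=\nu_k(H)+1$. Otherwise $D^H=\emptyset$ and $\nu_{k+1}(H)=\nu_k(H)$. Consequently
$$\Sigma W\ge k+1,\qquad\widetilde D\wedge W\ge k+1,\qquad\Sigma D_+\wedge W\text{ is }(k+1)\text{-pure}.\tag{4.1}$$

By Lemma 2.1 and the first statement of (4.1), $F(W,Z)$ is connective and $0$-truncated. So $U(Z)$ lies in the heart, and $Z$ is $\mathbf H$ of the complex $j\mapsto\underline\pi_0F(W_{j,k},Z)$.

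It remains to identify this complex. For any $G$-spectrum $E$, let
$$I(E)=\operatorname{im}\big(\underline\pi_0F(W,E)\to\underline\pi_0F(D_+\wedge W,E)\big).$$
There are three isomorphisms.

* The second statement of (4.1) gives $\underline\pi_0F(\widetilde D\wedge W,Z)=0$. Hence $\underline\pi_0F(W,Z)\cong I(Z)$.
* The spectrum $F(W,P_{k+1}X)$ is connective. By the third statement of (4.1), $F(D_+\wedge W,P_{k+1}X)$ is $1$-connective. Hence $I(P_kX)\cong I(Z)$ by (∗).
* Both $W$ and $D_+\wedge W$ are $\ge k$. Hence $I(P_kX)\cong I(X)=C_j$.

All three are induced by maps of filtered spectra, so they commute with the differentials. ∎

### Proof of Theorem C

Let $X=\Sigma^n\mathbf H\underline M$. For a subcomplex $L\subseteq J$, the skeletal filtration of $F(J/L,X)$ lies in the Beilinson heart. It corresponds to the chain complex $C^{n-*}(J,L)$. Thus, naturally in $L$,
$$F(J/L,X)\simeq\mathbf H\,C^{n-*}(J,L).$$

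Fix $k$. Filter $K=C^{n-*}(J)$ by $F_jK=C^{n-*}(J,L_{j,k})$. Since $J$ is $G$-contractible, $\mathbf H(F_\bullet K)\simeq U(X)$. In this notation,
$$A(k)_i=\{c\in F_iK_i:\ \delta c\in F_{i-1}K_{i-1}\}.$$

Give $A=A(k)$ the filtration $F_jA=A\cap F_jK$. The subcomplex $\operatorname{gr}_jA\subseteq\operatorname{gr}_jK$ is then:

* all of $\operatorname{gr}_jK$ in degrees greater than $j$;
* the cycles of $\operatorname{gr}_jK$ in degree $j$;
* zero in degrees less than $j$.

So $\operatorname{gr}_jA=\tau_{\ge j}\operatorname{gr}_jK$, and $\mathbf H(F_\bullet A)\to\mathbf H(F_\bullet K)$ is the Beilinson connective cover. By Theorem B(1), the map $\mathbf HA(k)\to X$ is $P_kX\to X$.

The inclusion $A(k+1)\subseteq A(k)$ induces a map over $X$. By the universal property of $P_kX$, it is the map in the slice tower.

Finally, $X\ge1$ by (F2). Also $X\le n|G|$, because every spectrum $\ge n|G|+1$ is $(n+1)$-connective. So there are no other slices. ∎

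## 5. Negative degrees

By (F2), positive slices have homotopy only in positive stems, and negative slices only in negative stems. Stem $0$ consists of $E_2^{0,0}=\underline\pi_0X$, and no differential enters or leaves it. The negative part follows from the dual of Lemma 2.1.

**Lemma 5.1.** *Let $W$ be a finite $G$-spectrum.*

(a) *If $W\ge k$ and $X\ge1-k$, then $W\wedge X$ is $1$-connective.*

(b) *If $W$ is $k$-pure and $X\le-k$, then $W\wedge X$ is $0$-truncated.*

*Proof.* We have $\nu_k+\nu_{1-k}=1$, which gives (a) by (F1). For (b), the same identity shows that the dual $W^\vee$ satisfies $\Sigma W^\vee\ge1-k$. Now apply Lemma 2.1(a) to $F(\Sigma W^\vee,X)=\Sigma^{-1}W\wedge X$. ∎

The arguments of §§3–4 use only Lemma 2.1, (F2), the properties of the finite complexes, and formal properties of $t$-structures. They therefore apply in the opposite category of $G$-spectra. There, $F(W,X)$ becomes $W\wedge X$, $\underline\pi_j$ becomes $\underline\pi_{-j}$, and $P_k$ becomes $P^{-k}$. Lemma 5.1 replaces Lemma 2.1. We obtain the duals of Theorems A–C, including the following formulas.

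**Theorem 5.2.** *Let $j,k,n\ge1$ and $1\le a<b\le\infty$. Write $\underline X_{-j}(K,L)=\underline\pi_{-j}(K/L\wedge X)$.*

1. *The image of $\underline\pi_{-j}P_{1-k}X$ in $\underline\pi_{-j}X$ equals the image of $\underline X_{-j}(J_{j,k})$. Moreover,*
$$\underline\pi_{-j}P^{-a}_{1-b}X\cong\operatorname{im}\Big(\underline X_{-j}(J_{j,b},J_{j+1,a})\to\underline X_{-j}(J_{j-1,b},J_{j,a})\Big).$$
2. *We have $P^{-k}_{-k}X\simeq\mathbf HC$, where*
$$C_{-j}=\operatorname{im}\Big(\underline X_{-j}(D_k\times J_{j-1,k},D_k\times J_{j,k})\to\underline X_{-j}(J_{j-1,k},J_{j,k})\Big).$$
3. *With $J$ and $L_{j,k}$ as in Theorem C, we have $P^{-k}(\Sigma^{-n}\mathbf H\underline M)\simeq\mathbf HB(k)$, where*
$$B(k)_{-j}=\frac{C_{n-j}(J;\underline M)}{C_{n-j}(L_{j,k};\underline M)+\partial C_{n-j+1}(L_{j-1,k};\underline M)}.$$

For $n=1$, the complex $B(k)$ is the quotient of $\underline M$ by all transfers from subgroups of order less than $k$. This is [U1, Theorem 6.4].

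## 6. Proof of Theorem D

Let $X=S^V\wedge\mathbf H\underline M$. When $k=j|H|$, put $U=V|_H-j\rho_H$, and for $K\le H$ put
$$u(K)=\dim U^K=\dim V^K-k/|K|.$$
By (F2) and (F3),
$$\operatorname{res}_HP^k_kX\simeq\Sigma^{j\rho_H}\mathbf H\,\underline\pi_0(S^U\wedge\mathbf H\underline M).\tag{6.1}$$
The inequalities in the theorem say that $u$ takes both a value $\le0$ and a value $\ge0$ on the set $\mathcal I=\{K:H^{(\infty)}\le K\le H\}$.

**Necessity.** Choose $H$ minimal such that $Z=\operatorname{res}_HP^k_kX$ is nonzero. Then $\Phi^KZ=0$ for all $K<H$. If $|H|$ did not divide $k$, we would have $\nu_k(H)=\nu_{k+1}(H)$. Then (F1) would give $Z\ge k+1$, forcing $Z=0$. So $|H|$ divides $k$.

By (6.1), the $H$-Mackey functor $\underline N=\underline\pi_0(S^U\wedge\mathbf H\underline M)$ vanishes at all proper subgroups and is nonzero at $H$.

By Dress [Dr], the Burnside ring of $H$ contains an idempotent $e$ whose mark at $K$ is $1$ for $K\in\mathcal I$ and $0$ otherwise. The element $1-e$ is a combination of orbits $H/K$ with $K<H$, so it annihilates $\underline N(H/H)$. Therefore
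$$0\ne e\underline N(H/H)=\pi_0^H(eS^U\wedge\mathbf H\underline M)=[eS^{-U},\mathbf H\underline M]^H.$$
It follows that neither $eS^U$ nor $eS^{-U}$ is $1$-connective. Now $\Phi^K(eS^{\pm U})$ is $S^{\pm u(K)}$ for $K\in\mathcal I$ and is zero otherwise. So $u$ takes a value $\le0$ and a value $\ge0$ on $\mathcal I$.

**Sufficiency.** It is enough to find a subgroup $L\le H$ and an $L$-Mackey functor $\underline N$ with $\pi_0^L(S^U\wedge\mathbf H\underline N)\ne0$. Indeed, $\underline N$ is a summand of the restriction of $\underline M=\operatorname{ind}_L^G\underline N$, so (6.1) is then nonzero.

Let $K\trianglelefteq L$, and let $\underline N$ be the extension by zero of an $L/K$-Mackey functor $\underline N'$. By [Hi, §4.1],
$$\pi_0^L(S^U\wedge\mathbf H\underline N)\cong\pi_0^{L/K}(S^{U^K}\wedge\mathbf H\underline N').$$
If $u(K)=0$ for some $K$, take $L=K$ and $\underline N'=\mathbb Z$.

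Otherwise, use the solvability of $H/H^{(\infty)}$. Every member of $\mathcal I$ is joined to $H^{(\infty)}$ by a subnormal series with steps of prime index. So there is a pair $K\trianglelefteq L$ in $\mathcal I$, of prime index $p$, with $u(K)u(L)<0$. Put $U'=U^K\in RO(C_p)$.

Suppose first that $u(L)<0<u(K)$. The homotopy orbits of $S^{U'}\wedge\mathbf H\underline{\mathbb F}_p$ are $1$-connective. Isotropy separation then gives
$$\pi_0^{C_p}(S^{U'}\wedge\mathbf H\underline{\mathbb F}_p)\cong\pi_{-u(L)}\Phi^{C_p}\mathbf H\underline{\mathbb F}_p\cong H_{-u(L)-1}(C_p;\mathbb F_p)\ne0.$$
The second isomorphism uses that the transfer of $\underline{\mathbb F}_p$ is zero. So $\underline N'=\underline{\mathbb F}_p$ works.

If $u(K)<0<u(L)$, apply the previous case to $-U'$ and take Brown–Comenetz duals. Then the dual Mackey functor $\underline N'=\underline{\mathbb F}_p^{\,*}$ works. ∎

## 7. Two applications

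### 7.1 Vanishing lines

Fix $h,\ell\ge1$ and let $T=\coprod_{|H|\le h}G/H$. Suppose that $F(\widetilde T^{\wedge\ell},X)\to X$ is null. In the language of [MNN], $X$ is nilpotent of exponent at most $\ell$ for the family of subgroups of order at most $h$.

**Theorem 7.1.** *Put $m=(\ell-1)h$ and let $j\ge1$. The map $\underline\pi_jP_{k+m}X\to\underline\pi_jP_kX$ is zero for $k>jh$. Moreover, $E_{m+2}^{j,k}=0$ for $k>jh+m$.*

*Proof.* Let $k>jh$. We claim that each of the $\ell$ maps
$$Y_{j+1,k}\to Y_{j,k}\to Y_{j,k+h}\to\cdots\to Y_{j,k+m}$$
is stably null on restriction to every subgroup $H$ with $|H|\le h$.

For the first map, this holds because $T_{j,k}^H\ne\emptyset$. For the others, let $k'\ge k$ and work over $H$. By Lemma 2.2, $\Sigma^jY_{j,k'}$ is $k'$-pure and $\Sigma^{j-1}Y_{j,k'+h}\ge k'$. By Lemma 2.1(b), every $H$-map $Y_{j,k'}\to Y_{j,k'+h}$ is null. This proves the claim.

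Each of the $\ell$ maps therefore factors through the natural map $Y\to\widetilde T\wedge Y$ of its source $Y$. So the composite factors through $Y_{j+1,k}\to\widetilde T^{\wedge\ell}\wedge Y_{j+1,k}$, and is zero in $X$-cohomology. Theorem A(2) with $b=\infty$ gives the first assertion.

Now let $k>jh+m$, and let $x\in\underline\pi_jP^k_kX$ lift to $P_k^{k+m}X$. Its boundary in $\underline\pi_{j-1}P_{k+1}X$ comes from $\underline\pi_{j-1}P_{k+m+1}X$. This boundary is zero, by the first assertion if $j\ge2$ and by (F2) if $j=1$. So $x$ lifts to $\underline\pi_jP_kX$, which maps to zero in $\underline\pi_jP_{k-m}X$. The second assertion follows from (3.2). ∎

For Atiyah's $K\mathbb R$ we may take $h=1$ and $\ell=3$, since $a_\sigma^3=0$. The theorem says that, in positive stems, $E_4$ vanishes above filtration $k-j=2$. By Dugger's calculation [Du], neither the page nor the line can be improved.

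### 7.2 The group $C_p\times C_p$

Let $p$ be odd, $G=C_p\times C_p$, and $X=\Sigma^n\mathbf H\underline{\mathbb F}_p$ with $n\ge1$. For $k\le n$ we have $P_kX=X$, so fix $k>n$. Put
$$c=\lceil k/p\rceil,\qquad d_q=\min\big(q,\ \max(0,\,q+c+1-n)\big).$$
For $q\ge1$, write $d=d_q$ and let $\kappa_q$ be the coefficient of $t^q$ in
$$\frac{t^{(p+1)d}}{(1-t)^2}\quad(d\text{ even}),\qquad\frac{t^{(p+1)(d-1)}\,(t^2+t^3+t^{2p+1}+t^{2p+2})}{(1-t^2)^2}\quad(d\text{ odd}).$$
Put $\gamma_q=\kappa_q+(p+1)d_q-(q+1)$. For $q\le0$, put $\kappa_q=\gamma_q=0$.

**Theorem 7.2.** *The group $\pi_j^GP_kX$ is zero for $j<k/p^2$. For $j\ge k/p^2$, it is an $\mathbb F_p$-vector space of dimension $\kappa_{n-j-1}+\gamma_{n-j-2}$.*

*Proof.* All cohomology has coefficients in $\mathbb F_p$, and $L$ runs over the $p+1$ subgroups of order $p$.

*Step 1: algebra.* Write $H^*(G)=\mathbb F_p[x,y]\otimes\Lambda(\alpha,\beta)$, where $x,y$ are the Bocksteins of $\alpha,\beta$. Let $I_L(d)$ be the ideal generated by $H^{\ge d}(G/L)$. If $x_L$ generates $H^2(G/L)$, then
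$$I_L(2e)=(x_L^e),\qquad I_L(2e+1)=x_L^e\ker(\operatorname{res}_L).$$
The $x_L$ are pairwise coprime, and their product is a unit multiple of $\Delta=xy^p-x^py$. Also $\Delta/x_L$ restricts to a non-zero-divisor on $L$. Hence
$$\bigcap_LI_L(2e)=(\Delta^e),\qquad\bigcap_LI_L(2e+1)=\Delta^e\bigcap_L\ker(\operatorname{res}_L).$$

For polynomials $f,g$, the class $f\alpha+g\beta$ restricts to zero on every $L$ exactly when $\Delta$ divides $fx+gy$. It follows that $\bigcap_L\ker(\operatorname{res}_L)$ is free over $\mathbb F_p[x,y]$ on the Mùi invariants
$$\alpha\beta,\qquad y\alpha-x\beta,\qquad y^p\alpha-x^p\beta,\qquad\Delta.$$
Their degrees are $2$, $3$, $2p+1$ and $2p+2$. So for $q\ge1$, the numbers $\kappa_q$ and $\gamma_q$ are the dimensions of the kernel and cokernel of
$$H^q(G)\to\bigoplus_L\big(H^*(G)/I_L(d_q)\big)^q.\tag{7.1}$$

*Step 2: reduction to the singular set.* The vanishing for $j<k/p^2$ follows from (F1). For $j\ge n$, Theorem A(2) gives zero, using $J_{n,k}\ne\emptyset$ when $j=n$. So assume $k/p^2\le j<n$, and put $q=n-j-1$ and $J_i=J_{i,k}$. Theorem A(2) gives
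$$\pi_j^GP_kX=\operatorname{im}\big(\widetilde H^q(J_j/G)\to\widetilde H^q(J_{j+1}/G)\big).$$

For $i\ge j$, the space $J_i$ has no $G$-fixed points. Its singular set is $S_i=\coprod_LJ_i^L$, where $J_i^L$ is the join of $\max(c-i,0)$ copies of $G/L$.

Let $J_i'$ be the homotopy pushout of $EG\leftarrow EG\times S_i\to S_i$. The natural map $J_i\to J_i'$ has cofibre $EG_+\wedge Y_{i,k}$. The orbit space of this cofibre has no reduced cohomology below degree $k-i$. Since $k>n$, the map $\widetilde H^q(J_i'/G)\to\widetilde H^q(J_i/G)$ is bijective for $i=j$ and injective for $i=j+1$. By (∗), we may replace $J_i$ by $J_i'$.

*Step 3: the rank.* Choose splittings $G\cong G/L\times L$, and put $B_{L,i}=J_i^L/G$. Mayer–Vietoris gives exact sequences
$$0\to\operatorname{coker}\phi_i^{q-1}\to\widetilde H^q(J_i'/G)\to\ker\phi_i^q\to0,$$
natural in $i$, where
$$\phi_i\colon\widetilde H^*(G)\to\bigoplus_LH^*(B_{L,i})\otimes\widetilde H^*(L).$$

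The space $B_{L,i}$ is empty if $c\le i$, and otherwise has dimension $c-i-1$. The map $H^s(G/L)\to H^s(B_{L,i})$ is bijective below this dimension and injective in it. Two things follow.

* The kernel of $\phi_j^q$ is the kernel of (7.1). It has dimension $\kappa_q$, and it injects into $\ker\phi_{j+1}^q$.
* The image of $H^*(B_{L,j})\to H^*(B_{L,j+1})$ is $H^{<c-j-1}(G/L)$. So the image of $\operatorname{coker}\phi_j^{q-1}\to\operatorname{coker}\phi_{j+1}^{q-1}$ is the cokernel of (7.1) in degree $q-1$. It has dimension $\gamma_{q-1}$.

In degrees $\le0$, these kernels and cokernels are zero. Since the map on the right-hand terms of the exact sequences is injective, the map on the middle terms has rank $\kappa_q+\gamma_{q-1}$. ∎
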